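\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dk}{d_{\rm Kol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fnorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharper fourth moment theorems]{Sharper fourth moment theorems\\ on the Poisson space}
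\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a normalized multiple Poisson integral of any order, with finite fourth cumulant $\kappa$. We prove that the quadratic Wasserstein distance from $F$ to the standard normal law is at most $6\sqrt\kappa$, and that no bound of this order holds for a Wasserstein exponent above $2$. The estimate extends to vectors, with a constant depending neither on the dimension nor on the size of the orders, but only on the number of distinct orders. In the Kolmogorov distance we lower the best known constant from $15.6$ to $3/2$, and we prove a non-uniform bound whose polynomial tail $\kappa/(1+x^4)$ is optimal. For smooth test functions we obtain the exact rate $\max(|\E[F^3]|,\kappa)$. No moment beyond the fourth is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The purpose of this paper is to strengthen the {\it fourth moment bounds} of D\"obler and Peccati \cite[Theorem 1.3]{DP18}. For a multiple Wiener-It\^o integral $F$ with respect to a Poisson measure, with $\E[F^2]=1$ and $\kappa:=\E[F^4]-3$, these authors showed under some integrability assumptions that
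\begin{equation}\label{e:old}
d_1(F,N)\leq\Bigl(\sqrt{2/\pi}+2\Bigr)\sqrt\kappa,\qquad \dk(F,N)\leq 15.6\sqrt\kappa .
\end{equation}
Here $N$ is standard normal, and $d_1$ and $\dk$ are the $1$-Wasserstein and Kolmogorov distances. Assuming only $\kappa<\infty$, we answer three questions raised by \eqref{e:old}: which transport distances are of order $\sqrt\kappa$, how the error in the distribution function decays in the tails, and what the true rate is for smooth test functions.

The main obstacle is the absence of hypercontractivity: $F$ need not have any moment beyond the fourth. We therefore work with only three quantities. They are the variance of the carr\'e-du-champ, the fourth moment of the jumps of $F$, and the Skorohod integrals of odd functions of $DF$.

\subsection{Further historical details}
The fourth moment theorem on a Gaussian space is due to Nualart and Peccati \cite{NP05}, and its quantitative form to Nourdin and Peccati \cite{NP09}. The spectral approach used in \cite{DP18}, and here, originates in \cite{Led12,ACP14}. D\"obler, Vidotto and Zheng \cite{DVZ18} removed the additional assumptions from the first bound in \eqref{e:old}, and replaced $2$ by $4/3$. Zheng \cite{Zhe26} recently removed them from the second, keeping the constant $15.6$. For vectors in $\R^d$ with orders $q_1\leq\dots\leq q_d$, Fang and Koike \cite[Theorem 2.3]{FK22} proved a $1$-Wasserstein bound containing the factors $q_d/q_1$ and $d^{3/4}$. Non-uniform bounds for general Poisson functionals, expressed through Malliavin operators, can be found in \cite{BE24}.

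Quadratic Wasserstein bounds are known on a Gaussian space, where Stein kernels are available \cite{LNP15}, and for independent sums \cite{Rio09,Bon20}. Very recently Fang, Su, Wang and Wang \cite{FSWW26} obtained fourth moment bounds in the Wasserstein central limit theorem with no explicit dependence on the dimension. They combine the martingale property of the F\"ollmer drift \cite{Leh13}, the expansion of the score from \cite{Bon20}, and Bessel's inequality. Our Section \ref{s:w2} uses the same three steps. To carry them out on a Poisson chaos we must control a random carr\'e-du-champ that is only square-integrable, treat large jumps by a Skorohod integral, and adapt the coupling to the orders.

On a Gaussian chaos, the optimal rate $\max(|\E[F^3]|,\kappa)$ was found in \cite{BBNP12,NP15}; see \cite{MPS25} for Edgeworth expansions. We are not aware of an earlier analogue for Poisson chaoses of general order.

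\subsection{Main results for normal approximations}
Let $\eta$ be a Poisson measure with $\sigma$-finite control $\mu$ on a measurable space $(\calZ,\mathscr Z)$, and let $C_q$ be its $q$-th Wiener chaos. For $p\geq1$ put $W_p(X,Y):=\inf\E[|X-Y|^p]^{1/p}$, where the infimum is over all couplings and $|\cdot|$ is the Euclidean norm. Thus $d_1=W_1\leq W_2$.

\begin{theorem}[Fourth moment bounds]\label{t:main}
Let $q\geq1$, let $F\in C_q\cap L^4(\Prob)$ satisfy $\E[F^2]=1$, and put $\kappa:=\E[F^4]-3$. Then
\begin{align}
W_2(F,N)&\leq 6\sqrt\kappa,\label{e:w2}\\
d_1(F,N)&\leq\bigl(1+\sqrt{2/\pi}\bigr)\sqrt\kappa,\label{e:w1}\\
\dk(F,N)&\leq\tfrac32\sqrt\kappa.\label{e:kol}
\end{align}
Moreover, for each $c\in(0,1/4)$ there is $C<\infty$, depending only on $c$, such that
\begin{equation}\label{e:nonunif}
\bigl|\Prob(F\leq x)-\Prob(N\leq x)\bigr|\leq C\Bigl(\sqrt\kappa\,e^{-cx^2}+\frac{\kappa}{1+x^4}\Bigr),\qquad x\in\R.
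\end{equation}
\end{theorem}

The bound \eqref{e:w2} is the case $d=1$ of the next statement.

\begin{theorem}[Dimension-free bound]\label{t:vec}
Let $F=(F_1,\dots,F_d)$ have identity covariance matrix, with $F_i\in C_{q_i}\cap L^4(\Prob)$ and $q_i\geq1$. Let $r$ be the number of distinct values among $q_1,\dots,q_d$, let $N$ be standard normal in $\R^d$, and put $\kappa:=\E|F|^4-\E|N|^4$. Then
\[
W_2(F,N)\leq 6\sqrt{r\kappa}.
\]
\end{theorem}

If $F$ has an invertible covariance matrix $\Sigma$, the theorem applies to $\Sigma^{-1/2}F$, because $\Sigma$ does not mix different orders.

\subsection{Main results on optimal rates}
As in \cite{DP18}, $\fnorm{g'}$ denotes the minimal Lipschitz constant of a function $g$.

\begin{theorem}[One-term Edgeworth expansion]\label{t:edge}
Let $F$ be as in Theorem \ref{t:main}. For every $h\in C^3(\R)$ such that $h'''$ is Lipschitz,
\[
\Bigl|\E[h(F)]-\E[h(N)]-\frac{\E[F^3]}{6}\,\E[h'''(N)]\Bigr|\leq\frac{6+\log q}{4}\,\fnorm{h^{(4)}}\,\kappa .
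\]
\end{theorem}

Let $\zeta(F,N)$ be the supremum of $|\E[h(F)]-\E[h(N)]|$ over all $h$ with $|\E[h'''(N)]|\leq1$ and $\fnorm{h^{(4)}}\leq1$. This class contains $x^3/6$ and $x^4/24$, which gives the lower bound below.

\begin{cor}[Exact rate]\label{c:opt}
For $F$ as in Theorem \ref{t:main},
\[
\max\Bigl(\frac{|\E[F^3]|}{6},\frac{\kappa}{24}\Bigr)\leq\zeta(F,N)\leq\frac{|\E[F^3]|}{6}+\frac{6+\log q}{4}\,\kappa .
\]
\end{cor}

The following negative results hold in every chaos.

\begin{prop}\label{p:sharp}
Let $\mu$ be the Lebesgue measure on $\R_+$ and fix $q\geq1$. There are two sequences of normalized elements $F_n$ of $C_q$, with fourth cumulants $0<\kappa_n\to0$, having the following properties.
\begin{enumerate}[\rm (a)]
\item For the first, $d_1(F_n,N)$ and $\dk(F_n,N)$ are at least a positive multiple of $\sqrt{\kappa_n}$.
\item For the second, $W_p(F_n,N)/\sqrt{\kappa_n}\to\infty$ for every $p>2$, whereas $d_1(F_n,N)=o(\kappa_n)$. Moreover, there are $x_n\to\infty$ such that $\Prob(F_n>x_n)-\Prob(N>x_n)$ is at least a positive multiple of $\kappa_n/x_n^4$, and $\sqrt{\kappa_n}e^{-cx_n^2}=o(\kappa_n/x_n^4)$ for every $c>0$.
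\end{enumerate}
\end{prop}

\begin{remark}
\begin{enumerate}[(a)]
\item Thus $\sqrt\kappa$ is the right order in \eqref{e:w2}--\eqref{e:kol}, the exponent $2$ in \eqref{e:w2} is the largest possible, and the tail $\kappa/x^4$ in \eqref{e:nonunif} cannot be improved. Also, the lower bound in Corollary \ref{c:opt} fails for Lipschitz test functions. Taking $d$ independent copies of the first sequence shows that, for $r=1$, Theorem \ref{t:vec} is of the right order simultaneously in $d$ and $\kappa$.
\item We do not determine the best numerical constants. Normalized Poisson variables with large mean show that the one in \eqref{e:kol} is at least $2/(3\sqrt{2\pi})\approx0.266$. We also do not know whether the restriction $c<1/4$, the factor $r$ and the term $\log q$ are needed.
\end{enumerate}
\end{remark}

\subsection{Plan}
Section \ref{s:prel} fixes the framework and Section \ref{s:est} contains the estimates for multiple integrals. Theorems \ref{t:vec}, \ref{t:main} and \ref{t:edge} are proved, in this order, in Sections \ref{s:w2}--\ref{s:edge}. Section \ref{s:tech} contains the proofs of two technical lemmas and of Proposition \ref{p:sharp}.

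\section{Elements of stochastic analysis on the Poisson space}\label{s:prel}

\subsection{Setup}
General references are \cite{Las16,LP17}. Without loss of generality, $\eta$ is proper and generates the underlying $\sigma$-field. The add-one cost of a functional $Y$ is $D_zY:=Y(\eta+\delta_z)-Y(\eta)$. Define a kernel $\nu_\eta$ by
\[
\int h(\eta')\,\nu_\eta(d\eta'):=\frac12\int_\calZ h(\eta+\delta_z)\,\mu(dz)+\frac12\int_\calZ h(\eta-\delta_z)\,\eta(dz),
\]
and a measure $\nu$ on pairs of configurations by $\int h\,d\nu:=\E\int h(\eta,\eta')\,\nu_\eta(d\eta')$. By the Mecke formula,
\begin{equation}\label{e:mecke}
\int h\,d\nu=\frac12\,\E\int_\calZ\bigl(h(\eta,\eta+\delta_z)+h(\eta+\delta_z,\eta)\bigr)\mu(dz).
\end{equation}
In particular $\nu$ is {\it symmetric}, and its marginals are absolutely continuous with respect to the law of $\eta$. Inside integrals against $\nu$ or $\nu_\eta$ we write $Y=Y(\eta)$, $Y'=Y(\eta')$ and $\Delta Y=Y'-Y$. We set
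\[
\Gamma(Y,Z):=\int\Delta Y\Delta Z\,d\nu_\eta,\qquad
\calE(Y,Z):=\E[\Gamma(Y,Z)]=\E\int_\calZ D_zY\,D_zZ\,\mu(dz).
\]
The operator $\Gamma$ is denoted by $\Gamma_0$ in \cite{DP18}. For matrices and tensors, $\|\cdot\|$ and $\ip\cdot\cdot$ are the Hilbert-Schmidt norm and inner product.

\subsection{$L^2$ theory}
Let $\Pi_n$ be the projection on $C_n$ and let $L=-\sum_n n\Pi_n$ be the Ornstein-Uhlenbeck generator. We use the following known facts.
\begin{enumerate}[\bf (i)]
\item One has $\dom D=\{Y\in L^2(\Prob):\calE(Y,Y)<\infty\}$, a space stable under Lipschitz maps, on which $\calE(Y,Z)=\sum_n n\,\E[\Pi_nY\,\Pi_nZ]$. If $Y\in C_q$ with $q\geq1$, then $D_zY\in C_{q-1}$ for $\mu$-a.e.\ $z$.
\item If the right-hand side of
\begin{equation}\label{e:skor}
\E[\delta(v)^2]\leq\int_\calZ\Bigl(\E[v(z)^2]+\calE\bigl(v(z),v(z)\bigr)\Bigr)\mu(dz)
\end{equation}
is finite, then the Skorohod integral $\delta(v)$ exists, is centered and satisfies \eqref{e:skor}. Moreover $\E[Y\delta(v)]=\E\int v(z)D_zY\mu(dz)$ for $Y\in\dom D$. See \cite[Theorem 5 and (56)]{Las16}.
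\item If $u=I_p(f)$ and $v=I_{p'}(g)$ are in $L^4(\Prob)$, with symmetric kernels, then $uv\in\bigoplus_{n\leq p+p'}C_n$ and $\Pi_{p+p'}(uv)=I_{p+p'}(f\tilde\otimes g)$ \cite[Lemma 2.4]{DP18}. It follows that $\Pi_n(uv)=0$ for $n<|p-p'|$. Indeed, if $p+n<p'$, then $uH\perp v$ for all $H$ in the dense subset $C_n\cap L^4(\Prob)$ of $C_n$.
\item With $f\otimes_kg$ the $k$-th contraction, one has \cite[Lemma 2.2]{NR14}
\begin{align}
(p+p')!\,\|f\tilde\otimes g\|^2&=p!\,p'!\sum_{k=0}^{p\wedge p'}\binom pk\binom{p'}k\|f\otimes_kg\|^2,\label{e:top1}\\
(2p)!\,\ip{f\tilde\otimes f}{g\tilde\otimes g}&=p!^2\sum_{k=0}^{p}\binom pk^2\ip{f\otimes_kg}{g\otimes_kf}\qquad(p=p').\label{e:top2}
\end{align}
In \eqref{e:top2}, the inner products for $k=0$ and $k=p$ equal $\ip fg^2$.
\end{enumerate}

The next lemma, proved in Section \ref{s:tech}, replaces the integrability assumptions of \cite{DP18}. For other ways of dispensing with them, see \cite{DVZ18,Zhe26}.

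\begin{lemma}\label{l:chain}
Let $F=(F_1,\dots,F_d)$ with $F_i\in C_{q_i}\cap L^4(\Prob)$, $q_i\geq0$, and let $\Lambda:={\rm diag}(q_1,\dots,q_d)$.
\begin{enumerate}[\rm (a)]
\item $\Gamma(F_i,F_j)=\frac12(L+q_i+q_j)(F_iF_j)\in L^2(\Prob)$. Hence $\int(|F|^2+|F'|^2)|\Delta F|^2d\nu<\infty$.
\item If $\Psi:\R^d\to\R^d$ is locally Lipschitz and $\|\nabla\Psi(x)\|=O(1+|x|^2)$, then
\[\int\ip{\Delta F}{\Delta\Psi(F)}\,d\nu=\E\ip{\Lambda F}{\Psi(F)}.\]
\item If $U\in C^2(\R^d)$ has a bounded Hessian, then $U(F)\in\dom L$ and
\[L\,U(F)=-\ip{\Lambda F}{\nabla U(F)}+2\int\bigl(U(F')-U(F)-\ip{\nabla U(F)}{\Delta F}\bigr)d\nu_\eta.\]
\end{enumerate}
\end{lemma}

\section{Identities and estimates for multiple integrals}\label{s:est}

Let $F$ be as in Theorem \ref{t:vec}. Split it into blocks $F^1,\dots,F^r$, where $F^a$ consists of the $d_a$ coordinates of order $p_a$, and use the same superscripts for blocks of other vectors. Put
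\[
X:=\Lambda^{-1/2}F,\qquad G:=\int\Delta X(\Delta X)^{\top}d\nu_\eta-I,\qquad \beta:=\int|\Delta F|^2|\Delta X|^2d\nu .
\]
The next two lemmas are vector versions of \cite[Lemmas 3.1 and 3.2]{DP18}. In them, the orders enter only through $r$.

\begin{lemma}\label{l:G}
One has $\E[G]=0$ and $\E\|G\|^2\leq\kappa$.
\end{lemma}

\begin{proof}
Set $\kappa_{ij}:=\E[F_i^2F_j^2]-1-2\delta_{ij}$, so that $\kappa=\sum_{i,j}\kappa_{ij}$, and
\[\alpha_{ij}:=\E\bigl[(\Pi_{q_i+q_j}(F_iF_j))^2\bigr]-1-\delta_{ij}.\]
In \eqref{e:top1}, the term $k=0$ contributes $1$ and, if $q_i=q_j$, the term $k=q_i$ contributes $\delta_{ij}$. Hence $\alpha_{ij}\geq0$. By orthogonality,
\begin{equation}\label{e:kij}
\kappa_{ij}=\alpha_{ij}+\sum_{0<n<q_i+q_j}\E\bigl[(\Pi_n(F_iF_j))^2\bigr].
\end{equation}
Lemma \ref{l:chain}(a) gives
\begin{equation}\label{e:Gij}
G_{ij}=\sum_{0<n<q_i+q_j}\frac{q_i+q_j-n}{2\sqrt{q_iq_j}}\,\Pi_n(F_iF_j).
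\end{equation}
By (iii), only $n\geq|q_i-q_j|$ contributes, and the coefficient is then at most $1$.
\end{proof}

\begin{lemma}\label{l:beta}
One has $\beta\leq4r\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa^{ab}\geq0$ and $\alpha^{ab}\geq 0$ be the sums of the $\kappa_{ij}$ and of the $\alpha_{ij}$ over $i$ in block $a$ and $j$ in block $b$. Write $u=F^a$, $v=F^b$ and $p=p_a\leq p_b$. Multiply the identities
\[2\ip u{\Delta u}=\Delta(|u|^2)-|\Delta u|^2,\qquad 2\ip v{\Delta v}=\Delta(|v|^2)-|\Delta v|^2\]
and integrate against $\nu$. All terms are integrable by Lemma \ref{l:chain}(a), and the two mixed ones are antisymmetric. Thus
\begin{equation}\label{e:M}
M_{ab}:=\int|\Delta u|^2|\Delta v|^2d\nu=4\sum_{i,j}\E[u_iv_j\Gamma(u_i,v_j)]-\calE(|u|^2,|v|^2).
\end{equation}
Comparing \eqref{e:top2} with \eqref{e:top1} by the Cauchy-Schwarz inequality, we get
\begin{equation}\label{e:topu}
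\E\bigl[(\Pi_{2p}|u|^2)^2\bigr]\geq2d_a-\alpha^{aa}.
\end{equation}
Since $\Var(|u|^2)=2d_a+\kappa^{aa}$ and $\alpha^{aa}\leq\kappa^{aa}$, it follows that
\begin{equation}\label{e:lowu}
\sum_{0<n<2p_a}\E\bigl[(\Pi_n|F^a|^2)^2\bigr]\leq2\kappa^{aa}\qquad\text{for every block }a.
\end{equation}

Suppose $a=b$. By Lemma \ref{l:chain}(a) and \eqref{e:kij}, the first term on the right of \eqref{e:M} is at most $4p(d_a+\kappa^{aa}-\alpha^{aa})$. By \eqref{e:topu}, $\calE(|u|^2,|u|^2)\geq2p(2d_a-\alpha^{aa})$. Hence $M_{aa}\leq4p\kappa^{aa}$.

Suppose $p_a<p_b$. By (iii), the first term is at most $4p\kappa^{ab}$. As $\Cov(|u|^2,|v|^2)=\kappa^{ab}$, \eqref{e:lowu} gives
\[
\calE(|u|^2,|v|^2)=2p\kappa^{ab}-\sum_{0<n<2p}(2p-n)\E\bigl[\Pi_n|u|^2\,\Pi_n|v|^2\bigr]\geq2p\kappa^{ab}-4p\sqrt{\kappa^{aa}\kappa^{bb}}.
\]
Hence $M_{ab}\leq2p\kappa^{ab}+4p\sqrt{\kappa^{aa}\kappa^{bb}}$. Summing over all blocks,
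\[
\beta=\sum_{a,b}\frac{M_{ab}}{p_b}\leq2\sum_{a\neq b}\kappa^{ab}+4\Bigl(\sum_a\sqrt{\kappa^{aa}}\Bigr)^2\leq4r\kappa.\qedhere
\]
\end{proof}

We now estimate Skorohod integrals. In contrast with \cite[Lemma 3.3]{DP18}, we do not expand in second differences. We apply an inequality of Stroock-Varopoulos type to the eigenfunction $D_zF$. For $R>0$ and $x\in\R^d$ let
\[\chi_R(x):=\min\{1,(2|x|/R-1)_+\}.\]

\begin{lemma}\label{l:skor}
\begin{enumerate}[\rm (a)]
\item If $d=1$ and $F\in C_q$, then $S:=q^{-1}\delta(DF|DF|)$ exists and $\E[S^2]\leq\frac43\beta$.
\item There are $c_1,\dots,c_d\geq0$ with $\sum_ic_i\leq3\beta$ such that, for all $R>0$, the integrals $S_{R,i}:=\delta(\chi_R(DX)DX_i)$ exist and $\E[S_{R,i}^2]\leq c_i/R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:mecke}, $\beta=\E\int|D_zF|^2|D_zX|^2\mu(dz)$. So, for $\mu$-a.e.\ $z$, Lemma \ref{l:chain} applies to $D_zF$ and $D_zX$, with $\Lambda-I$ in place of $\Lambda$.

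(a) By the Cauchy-Schwarz inequality,
\[(y|y|-x|x|)^2=\Bigl(\int_x^y2|s|\,ds\Bigr)^2\leq\tfrac43(y-x)(y^3-x^3).\]
For $H=D_zF$, Lemma \ref{l:chain}(b) then gives $\calE(H|H|,H|H|)\leq\frac43(q-1)\E[H^4]$. Since $\E\int(D_zF)^4\mu(dz)=q\beta$, the claim follows from \eqref{e:skor}.

(b) For $x,y\in\R^d$ put $e=y-x$, $\xi=x+se$ and
\[
\theta_i(x,y):=\int_0^1\Bigl(|\xi|\,|e_i|+2|\xi_i|\frac{|\ip\xi e|}{|\xi|}\Bigr)^2ds,
\]
with $0/0=0$. The function $\chi_R$ is radial, is $(2/R)$-Lipschitz, and satisfies $\chi_R(x)\leq|x|/R$. Differentiating along the segment, we get $(\chi_R(y)y_i-\chi_R(x)x_i)^2\leq\theta_i(x,y)/R^2$. Moreover,
\begin{align*}
\sum_i\theta_i(x,y)&\leq\int_0^1\bigl(|\xi||e|+2|\ip\xi e|\bigr)^2ds\\
&\leq3\int_0^1\bigl(|\xi|^2|e|^2+2\ip\xi e^2\bigr)ds=3\bigl\langle y-x,|y|^2y-|x|^2x\bigr\rangle.
\end{align*}
With $H=D_zX$, define $c_i:=\int_\calZ\bigl(\E[|H|^2H_i^2]+\int\theta_i(H,H')d\nu\bigr)\mu(dz)$. By Lemma \ref{l:chain}(b),
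\[
\sum_ic_i\leq\int_\calZ\E\bigl[|H|^4+3|H|^2\ip{(\Lambda-I)H}H\bigr]\mu(dz)\leq3\beta .
\]
Now apply \eqref{e:skor}.
\end{proof}

\section{Proof of Theorem \ref{t:vec}}\label{s:w2}

We begin with an abstract bound, proved in Section \ref{s:tech}. It is a variant of the F\"ollmer coupling used in \cite{Leh13,FSWW26}, in which each coordinate runs on its own time scale.

\begin{lemma}\label{l:follmer}
Let $X$ be a square-integrable random vector in $\R^d$, let $Z$ be an independent standard normal vector, and let $\Lambda={\rm diag}(q_1,\dots,q_d)$ with $q_i>0$. Put
\[v(t):=\E\bigl[\Lambda X-t^{-1/2}Z\,\big|\,X+\sqrt tZ\bigr],\qquad\omega_q(t):=\frac{2qt}{(1+qt)^3}.\]
Then $W_2(\Lambda^{1/2}X,N)^2\leq\sum_{i}\int_0^\infty\omega_{q_i}(t)\,\E[v_i(t)^2]\,dt$.
\end{lemma}

We return to the notation of Section \ref{s:est}, and abbreviate $\Delta:=\Delta X$.

\begin{lemma}\label{l:matrix}
For a bounded measurable $m:\R^d\to\R_+$, let $B_m:=\int m(\Delta)\Delta\Delta^\top d\nu_\eta$. Then, almost surely,
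\begin{equation}\label{e:mat1}
\|B_m\|^2\leq2\int m(\Delta)^2|\Delta|^2d\nu_\eta+\fnorm m^2\|G\|^2.
\end{equation}
If $m\leq1$ and $P$ is an orthogonal projection, then
\begin{equation}\label{e:mat2}
\|P(G-B_m)\|^2\leq2\tr(PB_m)+8\|G\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Note that $B_1=I+G$. Let $\tilde\Delta$ be a second integration variable. Then
\[\|B_m\|^2=\iint m(\Delta)m(\tilde\Delta)\ip\Delta{\tilde\Delta}^2d\nu_\eta\,d\nu_\eta\leq\ip{B_{m^2}}{I+G}\leq\tr B_{m^2}+\fnorm m\|B_m\|\|G\|,\]
where we used $2st\leq s^2+t^2$ and $0\leq B_{m^2}\leq\fnorm mB_m$. This yields \eqref{e:mat1}.

For \eqref{e:mat2}, write $B=B_m$ and $A=B^{1/2}PB^{1/2}\geq0$. Then $\|A\|=\|PBP\|\leq\|PB\|$ and $B\leq I+G$. Hence
\[\|PB\|^2=\ip AB\leq\tr(PB)+\|PB\|\|G\|,\]
so that $\|PB\|\leq\sqrt{\tr(PB)}+\|G\|$. Conclude by the triangle inequality.
\end{proof}

\begin{prop}\label{p:score}
For every block $a$ and every $t>0$, with $R:=\sqrt{2t}$,
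\begin{align*}
\E|v^a(t)|^2\leq{}&\frac1t\Bigl(9.1\,\kappa+\frac12\sum_{i\in a}c_i\Bigr)+\frac2t\int\chi_R(\Delta)|\Delta^a|^2d\nu\\
&+\sum_{k\geq3}\frac{(k-2)^2}{2\,k!\,t^k}\int|\Delta^a|^2|\Delta|^{2k-2}\one_{\{|\Delta|\leq R\}}d\nu .
\end{align*}
\end{prop}

\begin{proof}
Let $\psi:\R^d\to\R^{d_a}$ be bounded and measurable, and let $g(x):=\E[\psi(x+\sqrt tZ)]$. The function $g$ is Lipschitz and entire. Parseval's identity for Hermite polynomials reads
\begin{equation}\label{e:parseval}
\sum_{k\geq0}\frac{t^k}{k!}\|\nabla^kg(x)\|^2=\E|\psi(x+\sqrt tZ)|^2.
\end{equation}
Let $P$ be the $d_a\times d$ matrix selecting block $a$. Gaussian integration by parts and (i) give
\[
\E\ip{v^a(t)}{\psi(X+\sqrt tZ)}=\int\ip{\Delta^a}{\Delta g(X)}\,d\nu-\E\ip P{\nabla g(X)}.
\]
We split the integral using $\chi:=\chi_R(\Delta)$ and $w:=1-\chi$, which are symmetric in $(\eta,\eta')$. By \eqref{e:mecke} and (ii), the part with $\chi$ equals $\E\ip{S_R^a}{g(X)}$.

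For the part with $w$, write
\[\phi(s):=\ip{\Delta^a}{g(X+s\Delta)}=\sum_{k\geq0}b_ks^k,\qquad b_k=\frac1{k!}\ip{\nabla^kg(X)}{\Delta^a\otimes\Delta^{\otimes k}}.\]
Then
\[
\phi(1)-\phi(0)=\tfrac12\bigl(\phi'(0)+\phi'(1)\bigr)+\sum_{k\geq3}(1-k/2)b_k .
\]
Exchanging $\eta$ and $\eta'$ exchanges $\phi'(0)$ and $\phi'(1)$, so $\int w\phi'(1)d\nu=\int w\phi'(0)d\nu$. (This use of symmetry to cancel the term $k=2$ appears in \cite{FK22}.) Since $w=0$ for $|\Delta|>R$, \eqref{e:parseval} gives $w|b_k|\leq\fnorm\psi R^{k-1}|\Delta|^2(k!\,t^k)^{-1/2}$, and we may integrate term by term. We obtain
\[
\E\ip{v^a(t)}{\psi(X+\sqrt tZ)}=\sum_{k\geq0}\frac1{k!}\E\ip{\nabla^kg(X)}{T_k},
\]
where $T_0=S_R^a$, $T_1=P(G-B_{\chi_R})$, $T_2=0$ and
\[T_k=(1-k/2)\int w\,\Delta^a\otimes\Delta^{\otimes k}d\nu_\eta,\qquad k\geq3.\]
By the Cauchy-Schwarz inequality, \eqref{e:parseval} and the arbitrariness of $\psi$,
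\[\E|v^a(t)|^2\leq\sum_{k\geq0}\frac{\E\|T_k\|^2}{k!\,t^k}.\]

We bound $T_0$ by Lemma \ref{l:skor}(b), and $T_1$ by \eqref{e:mat2} applied to the projection $P^\top P$. For $k\geq3$, let $m(x)=(1-\chi_R(x))|x^a||x|^{k-2}\leq R^{k-1}$. Then
\[
\Bigl\|\int w\,\Delta^a\otimes\Delta^{\otimes k}d\nu_\eta\Bigr\|^2=\iint w\tilde w\ip{\Delta^a}{\tilde\Delta^a}\ip\Delta{\tilde\Delta}^k\,d\nu_\eta\,d\nu_\eta\leq\|B_m\|^2,
\]
and \eqref{e:mat1} applies. The total coefficient of $\E\|G\|^2/t$ is
\[8+\sum_{k\geq3}\frac{(k-2)^22^{k-1}}{4\,k!}=8+\frac{e^2-3}4<9.1 .\]
Lemma \ref{l:G} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:vec}]
Integrate the bound of Proposition \ref{p:score} against $\omega_{p_a}(t)\,dt$. For the first term use $\int_0^\infty\omega_q(t)\,dt/t=1$. For the others use $\omega_q(t)\leq2qt$, together with
\[
\int_0^\infty\chi_{\sqrt{2t}}(x)\,dt=|x|^2,\qquad\int_{|x|^2/2}^\infty t^{1-k}dt=\frac{2^{k-2}|x|^{4-2k}}{k-2},\qquad\sum_{k\geq3}\frac{(k-2)2^{k-2}}{k!}=1.
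\]
This gives
\[
\int_0^\infty\omega_{p_a}(t)\,\E|v^a(t)|^2dt\leq9.1\,\kappa+\frac12\sum_{i\in a}c_i+(4+1)\int p_a|\Delta^a|^2|\Delta|^2d\nu .
\]
Now sum over $a$, noting that $\sum_ap_a|\Delta^a|^2=|\Delta F|^2$. By Lemmas \ref{l:follmer}, \ref{l:skor} and \ref{l:beta},
\[W_2(F,N)^2\leq9.1\,r\kappa+6.5\,\beta\leq35.1\,r\kappa.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

In this section and the next, $d=1$ and $\Delta:=\Delta F$. We put $K:=\nu/q$ and $K_\eta:=\nu_\eta/q$. By Section \ref{s:est},
\begin{equation}\label{e:basic}
\int\Delta^2dK_\eta=1+G,\qquad\E[G]=0,\qquad\E[G^2]\leq\kappa,\qquad\int\Delta^4dK=\beta\leq4\kappa .
\end{equation}
For a function $\phi$ on $\R$, define the error of the trapezoidal rule
\[\tau(\phi):=\int_F^{F'}\phi(s)\,ds-\frac\Delta2\bigl(\phi(F)+\phi(F')\bigr).\]
It is elementary that $|\tau(\phi)|$ is at most $\fnorm{\phi'}\Delta^2/4$ and at most $\fnorm{\phi''}|\Delta|^3/12$. If $\phi$ is monotone, it is also at most $|\Delta|\,|\Delta\phi(F)|/2$.

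Let $f$ be locally Lipschitz, and fix a version of $f'$ with $f'(s)=O(1+s^2)$. Lemma \ref{l:chain}(b) and the symmetry of $K$ give
\begin{equation}\label{e:stein}
\E[Ff(F)-f'(F)]=\E[Gf'(F)]+\int\Delta\,\tau(f')\,dK .
\end{equation}

\begin{proof}[Proof of \eqref{e:w1}]
By \cite[Lemma 2.4]{CGS11}, it suffices to bound \eqref{e:stein} when $\fnorm{f'}\leq\sqrt{2/\pi}$ and $\fnorm{f''}\leq2$. The first term is then at most $\sqrt{2\kappa/\pi}$. The second is at most $\frac12\int|\Delta|^3dK\leq\frac12\sqrt\beta\leq\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of \eqref{e:kol}]
We use the monotonicity argument of Shao and Zhang \cite{SZ19}. Let $\Phi$ be the distribution function of $N$, let $\bar\Phi=1-\Phi$, and fix $x$. Let $f$ be the bounded solution of
\[f'(s)-sf(s)=\one_{\{s\leq x\}}-\Phi(x),\]
with $f'(x)$ defined by this equation. Then $f'=A-B+\bar\Phi(x)$, where $A(s):=sf(s)$ and $B(s):=\one_{\{s>x\}}$. By \cite[Lemmas 2.2 and 2.3]{CGS11}, $A$ is nondecreasing with values in $[-\bar\Phi(x),\Phi(x)]$, the oscillation of $f'$ is at most $1$, and
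\begin{equation}\label{e:explicit}
f(s)=\sqrt{2\pi}\,e^{s^2/2}\,\Phi(s)\bar\Phi(x),\qquad s\leq x .
\end{equation}
Put $V:=A+B$. Since $A$ and $B$ are nondecreasing,
\[|\Delta\,\tau(f')|\leq\tfrac12\,\Delta|\Delta|\;\Delta V(F).\]
The functions $V_n(s):=n\int_{s-1/n}^sV$ are nondecreasing, Lipschitz and uniformly bounded, and they converge pointwise to $V$. By Fatou's lemma, \eqref{e:mecke} and (ii),
\[\int\Delta|\Delta|\;\Delta V(F)\,dK\leq\lim_n\E[SV_n(F)]=\E[SV(F)].\]
Here $S$, defined in Lemma \ref{l:skor}(a), is centered and $\E[S^2]\leq16\kappa/3$. Let $\sigma_\pm$ be the standard deviation of $A(F)\pm B(F)$. From \eqref{e:stein} we get
\begin{equation}\label{e:sigma}
|\Prob(F\leq x)-\Phi(x)|\leq\Bigl(\sigma_-+\frac2{\sqrt3}\,\sigma_+\Bigr)\sqrt\kappa .
\end{equation}
Each of $A$, $B$ and $A-B$ has oscillation at most $1$. Hence $\sigma_-\leq1/2$ and
\[\sigma_-^2+\sigma_+^2=2\Var A(F)+2\Var B(F)\leq1.\]
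Under these constraints the bracket in \eqref{e:sigma} is largest at $(\sigma_-,\sigma_+)=(1/2,\sqrt3/2)$, where it equals $3/2$.
\end{proof}

\begin{proof}[Proof of \eqref{e:nonunif}]
In view of \eqref{e:kol}, and replacing $F$ by $-F$ if necessary, we may assume $x\geq1$. Put $\varepsilon:=e^{-cx^2}$, and let $C$ denote constants depending only on $c$. By \eqref{e:w2}, we can couple $F$ and $N$ so that
\begin{equation}\label{e:couple}
\Prob(F>N+1)\leq36\kappa .
\end{equation}

{\it Case 1: $\kappa\leq\varepsilon^2$.} The function $V_0:=V+\bar\Phi(x)$ is nondecreasing with values in $[0,2]$. It dominates $|A+\bar\Phi(x)-B|$, so $\sigma_\pm^2\leq\E[V_0(F)^2]$. By \eqref{e:explicit} and the bound $\bar\Phi(x)\leq e^{-x^2/2}/(x\sqrt{2\pi})$,
\[V_0(s)^2\leq4\min\bigl\{1,e^{s_+^2-x^2}\bigr\}\leq4\varepsilon^2e^{2cs^2}.\]
As $2c<1/2$, \eqref{e:couple} yields
\[\E[V_0(F)^2]\leq\E[V_0(N+1)^2]+144\kappa\leq C\varepsilon^2.\]
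Thus \eqref{e:sigma} is at most $C\varepsilon\sqrt\kappa$.

{\it Case 2: $\kappa>\varepsilon^2$.} Fix $\theta\in(2\sqrt c,1)$ and put $T:=(F-\theta x)_+$. Apply \eqref{e:stein} to $f(s)=(s-\theta x)_+^3$, for which $\fnorm{f'''}=6$:
\[\E[T^4]\leq\E[FT^3]\leq3\E[T^2]+3\sqrt{\kappa\,\E[T^4]}+2\kappa.\]
Using $3st\leq s^2/4+9t^2$ twice, we deduce that $\E[T^4]\leq18\,\Prob(F>\theta x)+22\kappa$. By \eqref{e:couple},
\[\Prob(F>\theta x)\leq\bar\Phi(\theta x-1)+36\kappa\leq C\varepsilon^2+36\kappa\leq C\kappa.\]
Hence $\Prob(F>x)\leq\E[T^4]/((1-\theta)x)^4\leq C\kappa/x^4$. Since also $\bar\Phi(x)\leq C\varepsilon^2/x^4\leq C\kappa/x^4$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{t:edge}}\label{s:edge}

Let $Q_tg(s):=\E[g(e^{-t}s+\sqrt{1-e^{-2t}}N)]$ be the Ornstein-Uhlenbeck semigroup on $\R$, with generator $\mathcal AU(s)=U''(s)-sU'(s)$. We first show that, on functions of $F$, the operator $q^{-1}L$ is close to $\mathcal A$.

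\begin{lemma}\label{l:inter}
If $U\in C^3(\R)$ has bounded second and third derivatives, then
\[\bigl\|q^{-1}L\,U(F)-(\mathcal AU)(F)\bigr\|_{L^2(\Prob)}\leq\bigl(5\fnorm{U''}+\fnorm{U'''}\bigr)\sqrt\kappa .\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:chain}(c) and Taylor's formula, the difference equals $U''(F)G+\int\rho\,dK_\eta$, where
\[|\rho|\leq\min\bigl\{2\fnorm{U''}\Delta^2,\tfrac13\fnorm{U'''}|\Delta|^3\bigr\}.\]
On $\{G>1\}$ we have $\int|\rho|\,dK_\eta\leq2\fnorm{U''}(1+G)\leq4\fnorm{U''}G$. On $\{G\leq1\}$, the Cauchy-Schwarz inequality gives $\int|\rho|\,dK_\eta\leq\frac13\fnorm{U'''}(2\int\Delta^4dK_\eta)^{1/2}$. Now use \eqref{e:basic} and $2\sqrt2/3<1$.
\end{proof}

The Cauchy-Schwarz inequality alone bounds $\E[Gg(F)]$ by a multiple of $\sqrt\kappa$. We gain a second factor $\sqrt\kappa$ because $G$ lives in the chaoses of order less than $2q$, whereas $Q_tg$ decays like $e^{-2t}$ once its affine part is removed.

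\begin{prop}\label{p:gain}
If $g\in C^1(\R)$ has a Lipschitz derivative and $\E[g(N)]=\E[g'(N)]=0$, then
\[|\E[Gg(F)]|\leq(5+\log q)\,\fnorm{g''}\,\kappa .\]
\end{prop}

\begin{proof}
Assume $\fnorm{g''}\leq1$ and put $U_t:=Q_tg$. For $t>0$,
\[\fnorm{U_t''}\leq e^{-2t},\qquad\fnorm{U_t'''}\leq e^{-3t}(1-e^{-2t})^{-1/2}.\]
Since $\E[U_t(N)]=\E[U_t'(N)]=0$, we also have $|U_t(s)|+|\mathcal AU_t(s)|\leq Ce^{-2t}(1+s^2)$ for an absolute constant $C$. Define
\[G_t:=\sum_{n=1}^{2q-1}\Bigl(1-\frac n{2q}\Bigr)e^{nt/q}\,\Pi_n(F^2).\]
Then $G_0=G$ by \eqref{e:Gij}, and $\frac d{dt}G_t=-q^{-1}LG_t$. By \eqref{e:kij},
\[\|G_t\|_{L^2(\Prob)}\leq e^{2t}m(t)\sqrt\kappa,\qquad m(t):=\max_{1/(2q)\leq y\leq1}ye^{-2yt}\leq1.\]
Therefore $\phi(t):=\E[G_tU_t(F)]$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. By the symmetry of $L$ and Lemma \ref{l:inter}, for $t>0$,
\[
|\phi'(t)|=\Bigl|\E\bigl[G_t\bigl((\mathcal AU_t)(F)-q^{-1}L\,U_t(F)\bigr)\bigr]\Bigr|\leq\kappa\Bigl(5m(t)+\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\Bigr).
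\]
The function $m(t)$ equals $e^{-2t}$ on $[0,1/2]$, $(2et)^{-1}$ on $[1/2,q]$, and $e^{-t/q}/(2q)$ on $[q,\infty)$. Its integral is $\frac12+\frac1{2e}\log(2q)$. Hence
\[|\phi(0)|\leq\kappa\Bigl(\frac52+\frac\pi2+\frac5{2e}\log(2q)\Bigr)\leq(5+\log q)\kappa.\qedhere\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:edge}]
The function $f:=\int_0^\infty e^{-t}Q_th'\,dt$ solves $sf(s)-f'(s)=h(s)-\E[h(N)]$. It satisfies $\fnorm{f'''}\leq\fnorm{h^{(4)}}/4$ and $\E[f''(N)]=\E[h'''(N)]/3$. The last term in \eqref{e:stein} is thus at most $\fnorm{f'''}\beta/12\leq\fnorm{h^{(4)}}\kappa/12$ in absolute value.

Put $g(s):=f'(s)-\E[f'(N)]-s\,\E[f''(N)]$. By \eqref{e:Gij}, $\E[GF]=\E[F^3]/2$, and therefore
\[\E[Gf'(F)]=\frac{\E[F^3]}6\,\E[h'''(N)]+\E[Gg(F)].\]
Proposition \ref{p:gain} bounds the last term by $\frac14(5+\log q)\fnorm{h^{(4)}}\kappa$. Adding the two errors gives the result.
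\end{proof}

\section{Proofs of technical lemmas and of Proposition \ref{p:sharp}}\label{s:tech}

\subsection{Proof of Lemma \ref{l:chain}}
Let $\mathscr C$ be the linear span of the variables $\exp(-\int u\,d\eta)$, where $u\geq0$ is bounded and $\mu(u>0)<\infty$. This is an algebra of bounded variables which generates $\sigma(\eta)$. So it is dense in $L^2(\Prob)$ and separates the elements of $L^1(\Prob)$. Up to a constant factor, $\exp(-\int u\,d\eta)$ has chaos kernels $v^{\otimes n}/n!$, with $v=e^{-u}-1$, and the semigroup $e^{tL}$ replaces $v$ by $e^{-t}v$. Thus $\mathscr C$ is a dense invariant subspace of $\dom L$, hence a core for $L$. For $H\in\mathscr C$, the function $D_zH$ is bounded and vanishes for $z$ outside a set of finite measure. It follows that $HY\in\dom D$ whenever $Y\in\dom D$.

Let $U$ have a bounded Hessian, and suppose that $U(F)\in\dom D$. Put
\[\rho(x,y):=U(y)-U(x)-\ip{\nabla U(x)}{y-x}=O(|y-x|^2),\]
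and let $Y_U\in L^1(\Prob)$ be the right-hand side in (c). For $H\in\mathscr C$ we have the algebraic identity
\[\Delta H\,\Delta U(F)-\ip{\Delta F}{\Delta(H\nabla U(F))}=-H\rho(F,F')-H'\rho(F',F).\]
Integrating against $\nu$, and using (i) and symmetry, we get
\begin{equation}\label{e:weak}
\E[U(F)\,LH]=-\calE(H,U(F))=\E[HY_U],\qquad H\in\mathscr C.
\end{equation}

For $U(x)=x_ix_j$ we know from (iii) that $U(F)\in\dom L$. So \eqref{e:weak} gives $L(F_iF_j)=Y_U=2\Gamma(F_i,F_j)-(q_i+q_j)F_iF_j$, which proves (a).

For general $U$, part (a) shows that $U(F)\in\dom D$ and $Y_U\in L^2(\Prob)$. Since $\mathscr C$ is a core for the self-adjoint operator $L$, \eqref{e:weak} proves (c).

Finally, (b) follows from (i) if $\Psi$ is Lipschitz. In general, compose $\Psi$ with the projection on the ball of radius $n$ and let $n\to\infty$. Dominated convergence applies by (a). \qed

\subsection{Proof of Lemma \ref{l:follmer}}
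Let $B$ be a standard Brownian motion in $\R^d$, independent of $X$. Put $Y_s:=sX+B_s$ and let $(\mathcal G_s)$ be the filtration of $Y$. The process
\[\bar B_s:=Y_s-\int_0^s\E[X\,|\,\mathcal G_u]\,du\]
is a continuous $(\mathcal G_s)$-martingale with bracket $sI$, hence a Brownian motion. The process
\[M_s:=\E[\Lambda X-B_s\,|\,\mathcal G_s]=(\Lambda+s)\E[X\,|\,\mathcal G_s]-Y_s\]
is a $(\mathcal G_s)$-martingale, being the projection of a martingale in a larger filtration. The bridge $(Y_u-\frac usY_s)_{u\leq s}$ is independent of $(X,Y_s)$. So $M_s=\E[\Lambda X-B_s\,|\,Y_s]$, and this has the law of $v(1/s)$.

As $s\to\infty$, $Y_{s,i}/(q_i+s)\to X_i$ in $L^2$. Integration by parts therefore gives
\[X_i=\int_0^\infty\frac{d\bar B_{s,i}}{q_i+s}+\int_0^\infty\frac{M_{s,i}}{(q_i+s)^2}\,ds,\]
where the last integral converges in $L^2$ because $\E|M_s|^2=O(1+s)$. The variables $N_i:=\sqrt{q_i}\int_0^\infty(q_i+s)^{-1}d\bar B_{s,i}$ are independent and standard normal. Since $\E[M_{s,i}M_{u,i}]=\E[M_{s,i}^2]$ for $s\leq u$,
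\[\E\bigl[(\sqrt{q_i}X_i-N_i)^2\bigr]=2q_i\int_0^\infty\frac{\E[M_{s,i}^2]}{(q_i+s)^3}\,ds .\]
Substitute $s=1/t$ and sum over $i$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}
A product of $q$ compensated counts of disjoint sets of finite measure belongs to $C_q$.

(a) Let $P_{ij}$ be the counts of disjoint sets of measure $1$, and put
\[H_n:=n^{-1/2}\sum_{i=1}^n\prod_{j=1}^q(P_{ij}-1).\]
Its fourth cumulant is $(4^q-3)/n$, and it takes values in $n^{-1/2}\mathbb Z$. Hence
\[\dk(H_n,N)\geq\tfrac12\Prob(0<N<n^{-1/2}),\qquad d_1(H_n,N)\geq\E[{\rm dist}(N,n^{-1/2}\mathbb Z)].\]
Both lower bounds are of order $n^{-1/2}$.

(b) Let $\lambda\to0$ along a sequence, and put $\varepsilon:=\lambda^q$, $b:=\log(1/\varepsilon)$ and $n:=\lceil\varepsilon^{-2}\rceil$. Let $P_1,\dots,P_q$ be the counts of disjoint sets of measure $\lambda$, disjoint from those used in $H_n$. Define
\[Y:=\prod_{j=1}^q(P_j-\lambda),\qquad F:=\sqrt{1-b^2\varepsilon}\,H_n+bY .\]
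Then $\E[Y^2]=\varepsilon$ and $\E[Y^4]=(\lambda+3\lambda^2)^q\sim\varepsilon$. So $F$ is normalized and $\kappa\sim b^4\varepsilon$. Since $\E|Y|\leq2^q\varepsilon$, the bound \eqref{e:w1} for $H_n$ gives
\[d_1(F,N)\leq\E|F-H_n|+d_1(H_n,N)=O(b^2\varepsilon)=o(\kappa).\]
For small $\lambda$, Chebyshev's inequality yields
\[\Prob(F>b/2)\geq\Prob(P_1=\dots=P_q=1)\,\Prob(H_n\geq-2)\geq\varepsilon/2 .\]
Moreover $e^{-cb^2}=o(\varepsilon)$ for every $c>0$. This proves the assertions about the tails, with $x=b/2$. Finally, for small $\lambda$ and under any coupling, $F-N\geq b/4$ with probability at least $\varepsilon/4$. Hence $W_p(F,N)\geq(b/4)(\varepsilon/4)^{1/p}$, whereas $\sqrt\kappa\sim b^2\varepsilon^{1/2}$. \qed

\end{document}
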